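\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial^2_{xx}}
\newcommand{\sign}{\mathrm{sign}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\Large \textbf{A Short Existence Proof for the\\[1mm]
Stochastic Degasperis-Procesi Equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Arruda, Chemetov and Cipriano on
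global pathwise entropy solutions of the Degasperis-Procesi equation on $\R$
with additive noise and initial data in $L^2(\R)\cap L^q(\R)$, $q>2$. The
kinetic method is replaced by one identity for the spatial increments of the
viscous solutions. This identity yields strong compactness from the energy
estimate alone, so the proof also covers $q=2$.
\end{abstract}

\section{Introduction}

The subject of this article is the Degasperis-Procesi (DP) equation \cite{DP}
\[
\partial_t u-\partial^3_{xxt}u+4u\dx u=3\dx u\,\dxx u+u\,\partial^3_{xxx}u .
\]
After inversion of $1-\dxx$, it becomes a Burgers equation with a nonlocal
source,
\[
\partial_t u+u\dx u+\dx\p=0,\qquad (1-\dxx)\p=\tfrac32u^2 .
\]

Integrability and peakon solutions were found in \cite{DHH}. The local theory
in $H^s(\R)$, $s>3/2$, is due to Yin \cite{Yin}. Since shocks can form in
finite time \cite{L}, a global theory has to allow discontinuous solutions.
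Coclite and Karlsen \cite{CK} proved well-posedness of entropy solutions for
data in $L^1\cap BV$. For data in $L^2\cap L^4$ they constructed weak
solutions satisfying a restricted family of entropy inequalities.

Regular solutions of the stochastic DP equation with a linear multiplicative
noise were studied by Chen and Gao \cite{CG}. Arruda, Chemetov and Cipriano
\cite{ACC} considered an additive noise, and obtained pathwise entropy
solutions for data in $L^2\cap L^q$ with any $q>2$. Martingale solutions for a
multiplicative noise and such data were then constructed in \cite{CC}. Both
\cite{ACC} and \cite{CC} pass to the inviscid limit by the kinetic method. In
\cite{ACC} this involves a defect measure, a weak limit in a nonlinear kinetic
equation, renormalization by a commutator lemma, and a trace theorem for
divergence-measure fields.

Our purpose is to prove the theorem of \cite{ACC} without these tools. Let
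$z_\e$ be the viscous approximation of the solution minus the noise. A direct
computation gives
\begin{equation}\label{key}
\int_0^T\!\!\int_\R|z_\e(t,x+h)-z_\e(t,x)|^3\,dx\,dt\leqslant C|h|,
\end{equation}
with $C$ independent of the viscosity $\e$. Strong compactness then follows
from the Arzel\`a-Ascoli theorem. Only the energy estimate enters
\eqref{key}, and the assumption $q>2$ turns out to be unnecessary.

The computation is an adaptation of the modified K\'arm\'an-Howarth-Monin
identity of Goldman, Josien and Otto \cite{GJO}. These authors derived
\eqref{key} in this way for the periodic Burgers equation, also with
viscosity; an earlier, kinetic proof of such an estimate is due to Golse and
Perthame \cite{GP}. What we add is the treatment of the transport by the
noise, which has only one spatial derivative, and the application to the DP
equation. The energy functional is the one used in \cite{CK}. The viscous
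approximation and the $L^q$ estimate follow \cite{ACC}, as does the plan of
solving path by path and then making a measurable selection, which goes back
to Bessaih and Flandoli \cite{BF}. All the estimates are proved below.

Section 2 contains the definition of a solution and the theorem. In Section 3
we solve the viscous problem and prove \eqref{key}. The limit $\e\to0$ is
taken in Section 4.

\section{Formulation of the problem}

Fix $T>0$ and put $\R_T=(0,T)\times\R$. We write $\|\cdot\|_r$ for the norm of
$L^r=L^r(\R)$ and $(\cdot,\cdot)$ for the inner product of $L^2$, and we set
$\sign\,0=0$. Let $\W$ be an $L^2$-valued stochastic process on a probability
space $(\Omega,\mathcal F,P)$. The problem is
\begin{equation}\label{SDP}
du=-(u\dx u+\dx\p)\,dt+d\W_t,\qquad (1-\dxx)\p=\tfrac32u^2
\quad\text{in }\R_T,
\end{equation}
with initial datum $u_0$. We use the notion of solution of
\cite[Definition 2.1]{ACC}. In it the initial condition is imposed on $u-\W$,
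which amounts to $u(0)=u_0$ when $\W_0=0$.

\begin{definition}\label{def}
A stochastic process $(u,\p)$ is a stochastic entropy solution of \eqref{SDP}
if the following holds almost surely. First, $u\in L^\infty(0,T;L^2)$,
$\p\in L^\infty(0,T;W^{2,1}(\R))$ and $(1-\dxx)\p=\frac32u^2$ a.e.\ in $\R_T$.
Second, $z=u-\W$ satisfies
\begin{multline}\label{entropy}
\int_{\R_T}\Big\{|z-c|\,\partial_t\varphi
+\sign(z-c)\Big(\frac{z^2-c^2}{2}+(z-c)\W\Big)\dx\varphi\\
-(\dx\p+\W\dx\W+c\,\dx\W)\,\sign(z-c)\,\varphi\Big\}\,dt\,dx
+\int_\R|u_0-c|\,\varphi(0,x)\,dx\geqslant0
\end{multline}
for all $c\in\R$ and all nonnegative
$\varphi\in C^\infty([0,T];C_0^\infty(\R))$ with $\varphi(T,\cdot)=0$.
\end{definition}

For $q>2$ the following statement is \cite[Theorem 2.2]{ACC}.

\begin{theorem}\label{main}
Let $2\leqslant q\leqslant\infty$ and $u_0\in L^2\cap L^q$. Assume that almost
surely
\begin{equation}\label{hyp}
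\W\in C([0,T];L^2\cap L^q),\qquad \dx\W\in L^2(0,T;L^\infty).
\end{equation}
Then \eqref{SDP} has a stochastic entropy solution $(u,\p)$ on
$(\Omega,\mathcal F,P)$ such that almost surely
\begin{equation}\label{reg}
\begin{gathered}
u\in L^\infty(0,T;L^2\cap L^q),\qquad
\p\in L^\infty(0,T;W^{1,s}(\R))\quad\text{for all }s\in[1,\infty],\\
\dxx\p\in L^\infty(0,T;L^{q/2}),\qquad \p\geqslant0\quad\text{a.e. in }\R_T .
\end{gathered}
\end{equation}
\end{theorem}

The pressure will always be given by $\p=\frac32K*u^2$, where
$K(x)=\frac12e^{-|x|}$ is the kernel of $(1-\dxx)^{-1}$. Since
$\|K\|_s=\|K'\|_s\leqslant1$ for $1\leqslant s\leqslant\infty$, we have
\begin{equation}\label{press}
\p\geqslant0,\qquad \|\p\|_s,\ \|\dx\p\|_s\leqslant\tfrac32\|u\|_2^2,\qquad
\dxx\p=\p-\tfrac32u^2 .
\end{equation}
Thus every property of $\p$ in Definition \ref{def} and in \eqref{reg} follows
from $u\in L^\infty(0,T;L^2\cap L^q)$.

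\section{The regularized problem and a priori estimates}

Let $\rho_\e$, $0<\e\leqslant1$, be the standard nonnegative mollifier in $x$,
supported in $[-\e,\e]$. For a single path $\W\in C([0,T];L^2)$ we put
$w_\e=\rho_\e*\W$ and consider
\begin{equation}\label{visc}
\left\{
\begin{array}{l}
\partial_t z_\e+\dx\big(\frac12u_\e^2+\p_\e\big)=\e\dxx z_\e,\qquad
z_\e(0)=\rho_\e*u_0,\\[2mm]
u_\e=z_\e+w_\e,\qquad \p_\e=\frac32K*u_\e^2 .
\end{array}\right.
\end{equation}
In the proofs of this section we omit the index $\e$.

\begin{lemma}\label{exist}
Problem \eqref{visc} has a unique solution
$z_\e\in C([0,T];H^2)\cap C^1([0,T];L^2)$, and the map $\W\mapsto z_\e$ is
continuous from $C([0,T];L^2)$ to itself. Moreover,
\begin{equation}\label{energy}
\sup_{t\in[0,T]}\|z_\e\|_2^2+\e\int_0^T\|\dx z_\e\|_2^2\,dt\leqslant C,
\end{equation}
where $C$ depends only on upper bounds for $\|u_0\|_2$, $\sup_t\|\W\|_2$ and
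$\int_0^T\|\dx w_\e\|_\infty\,dt$.
\end{lemma}

\begin{proof}
We have $\frac12u^2+\p=\frac12A(u^2)$, where $A=1+3(1-\dxx)^{-1}$ is a Fourier
multiplier with values in $[1,4]$. The integral form of \eqref{visc} is
\begin{equation}\label{duh}
z(t)=e^{\e t\dxx}z(0)-\frac12\int_0^t\dx e^{\e(t-s)\dxx}A(u^2(s))\,ds .
\end{equation}
The derivative of the heat kernel has $L^2$ norm $C_\e t^{-3/4}$. Hence
Young's inequality, the Leibniz rule and
$\|f'\|_2^2\leqslant\|f\|_2\|f''\|_2$ give
\begin{equation}\label{bil}
\|\dx e^{\e t\dxx}A(f_1f_2)\|_{H^k}\leqslant C_\e t^{-3/4}
\big(\|f_1\|_2\|f_2\|_{H^k}+\|f_1\|_{H^k}\|f_2\|_2\big),\qquad k=0,2 .
\end{equation}
As $w\in C([0,T];H^2)$, the contraction principle provides a local solution,
continuous in time with values in $H^2$, which can be continued while
$\|z\|_{H^2}$ stays bounded. By the equation, $\partial_tz$ is continuous with
values in $L^2$.

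Take the inner product of the equation with $2A^{-1}z$. Since $z=u-w$ and
$(\dx(u^2),u)=0$, we obtain
\[
\frac{d}{dt}(A^{-1}z,z)+2\e(A^{-1}\dx z,\dx z)=-(\dx(u^2),z)
=-\int_\R u^2\,\dx w\,dx .
\]
The right-hand side is at most $2\|\dx w\|_\infty(\|z\|_2^2+\|\W\|_2^2)$, and
$\frac14\leqslant A^{-1}\leqslant1$. Gronwall's lemma gives \eqref{energy} on
the interval of existence. Note that
$\|\dx w\|_\infty\leqslant\|\rho_\e'\|_2\|\W\|_2$, so for fixed $\e$ this
bound is uniform on bounded sets of paths in $C([0,T];L^2)$.

With $\|u\|_2$ bounded, \eqref{duh} and \eqref{bil} show that
$\phi=\|z\|_{H^2}$ satisfies a linear inequality
\[
\phi(t)\leqslant\alpha+\beta\int_0^t(t-s)^{-3/4}\phi(s)\,ds .
\]
Such an inequality implies $\phi\leqslant C(\beta,T)\,\alpha$, as one sees by
estimating $\sup e^{-\lambda t}\phi(t)$ for large $\lambda$. Thus the solution
is global. Finally, let $z,\tilde z$ be solutions for the paths
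$\W,\widetilde\W$ in a bounded set. By \eqref{bil} with $k=0$,
$f_1=u+\tilde u$ and $f_2=u-\tilde u$, the same inequality holds for
$\phi=\|z-\tilde z\|_2$, with $\alpha=C\sup_t\|\W-\widetilde\W\|_2$. This
proves uniqueness and continuity.
\end{proof}

\subsection{Estimates independent of the viscosity}

From here until Section \ref{sel} we fix a path satisfying \eqref{hyp} and put
$a(t)=\|\dx\W(t)\|_\infty$, so that $a\in L^2(0,T)$. The constants $C$ may
depend on $T$, $u_0$ and the path, but not on $\e$. Since
$\|\dx w_\e\|_\infty\leqslant a$, the bound \eqref{energy} is uniform in $\e$.

We write the equation in transport form,
\begin{equation}\label{transport}
\partial_t z_\e+u_\e\dx z_\e=\e\dxx z_\e+g_\e,\qquad
g_\e=-\dx\p_\e-u_\e\dx w_\e .
\end{equation}
By \eqref{press} and \eqref{energy}, with $C$ independent of $r$,
\begin{equation}\label{g}
\|g_\e\|_r\leqslant C(1+a)(1+\|z_\e\|_r),\qquad 2\leqslant r\leqslant q .
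\end{equation}
Let $\eta\in C^2(\R)$ be convex and let $Q'(s)=s\eta'(s)$. Multiplying
\eqref{transport} by $\eta'(z_\e)$ and discarding the term
$-\e\eta''(z_\e)(\dx z_\e)^2\leqslant0$, we get
\begin{equation}\label{eta}
\partial_t\eta(z_\e)+\dx\big(Q(z_\e)+w_\e\eta(z_\e)\big)-\e\dxx\eta(z_\e)
\leqslant\eta(z_\e)\,\dx w_\e+\eta'(z_\e)\,g_\e .
\end{equation}

\begin{lemma}\label{Lq}
We have $\sup_{t\in[0,T]}\|z_\e\|_q\leqslant C$.
\end{lemma}

\begin{proof}
For finite $r\in[2,q]$, integrate \eqref{eta} in $x$ with $\eta(s)=|s|^r$. By
\eqref{g},
\[
\frac{d}{dt}\|z\|_r^r\leqslant a\|z\|_r^r+r\|g\|_r\|z\|_r^{r-1}
\leqslant Cr(1+a)(1+\|z\|_r^r).
\]
Hence $\|z(t)\|_r^r\leqslant e^{Cr}(1+\|u_0\|_r^r)$, with $C$ independent of
$r$. Take $r=q$, or let $r\to\infty$ if $q=\infty$.
\end{proof}

The next lemma is the main step. We write $D_hf(x)=f(x+h)-f(x)$.

\begin{lemma}\label{incr}
For every $\ell\in\R$ we have
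$\displaystyle\int_{\R_T}|D_\ell z_\e|^3\,dt\,dx\leqslant C|\ell|$.
\end{lemma}

\begin{proof}
By translation we may assume $\ell>0$. Regard $v=D_hz$ as a function of
$(t,x,h)$. Then $\partial_hv=\dx z(x+h)$, and so
$\dx z=\partial_hv-\dx v$. Applying $D_h$ to \eqref{transport} gives
\begin{equation}\label{v}
\partial_tv+(z+w)\,\dx v+(v+D_hw)\,\partial_hv=\e\dxx v+D_hg .
\end{equation}
We multiply \eqref{v} by $|v|$ and integrate in $x$; the regularity in Lemma
\ref{exist} justifies the integrations by parts below. Put $b=\frac12v|v|$, so
that $|v|\,\partial v=\partial b$ and
$b\,\partial v=\frac16\partial|v|^3$ for each first order derivative
$\partial$. The transport terms without $w$ contribute
\begin{align*}
\int_\R(z\,\dx b+v\,\partial_hb)\,dx
&=\int_\R b\,(2\partial_hv-\dx z)\,dx\\
&=\int_\R b\,(\partial_hv+\dx v)\,dx=\frac16\,\partial_h\int_\R|v|^3\,dx ,
\end{align*}
and those with $w$ contribute
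\[
\int_\R(w\,\dx b+D_hw\,\partial_hb)\,dx
=\partial_h\int_\R b\,D_hw\,dx-\int_\R b\,\big(\dx w(x)+\dx w(x+h)\big)\,dx .
\]
We arrive at the identity
\begin{equation}\label{KHM}
\partial_t\int_\R b\,dx
+\partial_h\int_\R\Big(\frac16|v|^3+b\,D_hw\Big)dx=R(t,h),
\end{equation}
where
\[
R=\int_\R\Big\{b\,\big(\dx w(x)+\dx w(x+h)\big)+|v|\,D_hg
-\e\,\sign(v)\,(\dx v)^2\Big\}\,dx .
\]
By \eqref{energy} and \eqref{g} with $r=2$, we have, uniformly in $h$,
\[
\int_\R|b|\,dx=\tfrac12\|v\|_2^2\leqslant C,\qquad
\int_0^T|R|\,dt\leqslant C\int_0^T\big(1+a+\e\|\dx z\|_2^2\big)\,dt
\leqslant C .
\]
Integrate \eqref{KHM} over $0<t<T$ and $0<h<\ell$. Since $v=0$ at $h=0$ and
$|D_\ell w|\leqslant\ell\,a(t)$, we conclude that
\[
\frac16\int_{\R_T}|D_\ell z|^3\,dt\,dx
\leqslant\ell\,\Big(2+\int_0^Ta\,dt\Big)\sup_{t,h}\int_\R|b|\,dx
+\ell\,\sup_h\int_0^T|R|\,dt\leqslant C\ell .\qedhere
\]
\end{proof}

\section{Limit transition}

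We work in the separable Hilbert space
\[
E=L^2\big(\R_T;\,e^{-|x|}\,dt\,dx\big).
\]
The underlying measure is finite, so
$\|f\|_E\leqslant C\|f\|_{L^3(\R_T)}$.

\subsection{Strong convergence}

\begin{lemma}\label{compact}
The family $\{z_\e\}_{0<\e\leqslant1}$ is relatively compact in $E$.
\end{lemma}

\begin{proof}
Lemma \ref{incr} and Minkowski's inequality give
$\|z_\e-\rho_\delta*z_\e\|_E\leqslant C\delta^{1/3}$ for all $\e$ and
$\delta$. For fixed $\delta$, the functions $\rho_\delta*z_\e$, their
$x$-derivatives $\rho_\delta'*z_\e$, and
\[
\partial_t(\rho_\delta*z_\e)=\e\rho_\delta''*z_\e
-\rho_\delta'*\big(\tfrac12u_\e^2+\p_\e\big)
\]
are bounded on $\R_T$ uniformly in $\e$, by \eqref{energy} and \eqref{press}.
The Arzel\`a-Ascoli theorem and dominated convergence show that
$\{\rho_\delta*z_\e\}_\e$ is relatively compact in $E$. As $\delta$ is
arbitrary, $\{z_\e\}$ is totally bounded in $E$.
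\end{proof}

\subsection{The entropy inequality}

\begin{lemma}\label{limit}
Suppose that $z_\e\to z$ in $E$ along a sequence $\e\to0$. Then $u=z+\W$ and
$\p=\frac32K*u^2$ satisfy \eqref{entropy} and \eqref{reg}.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $z_\e\to z$ a.e. Fatou's lemma,
\eqref{energy} and Lemma \ref{Lq} give $u\in L^\infty(0,T;L^2\cap L^q)$, and
\eqref{reg} follows from \eqref{press}.

We have $w_\e\to\W$ in $E$, and hence $u_\e\to u$ in $E$. Also
$\dx w_\e\to\dx\W$ a.e.\ and $|\dx w_\e|\leqslant a(t)$, so this convergence
holds in $E$ as well. From $e^{-|x-y|}\leqslant e^{|x|}e^{-|y|}$ we get
\[
\int_0^T|\dx\p_\e-\dx\p|(t,x)\,dt
\leqslant\tfrac34e^{|x|}\,\|u_\e-u\|_E\,\|u_\e+u\|_E .
\]
Therefore $g_\e\to g:=-\dx\p-u\,\dx\W$ in $L^1$ on every bounded subset of
$\R_T$.

Fix $c$ and $\varphi$ as in Definition \ref{def}. For $\kappa>0$ let
\[
\eta(s)=\sqrt{(s-c)^2+\kappa^2},\qquad
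Q(s)=\int_c^s\sigma\,\eta'(\sigma)\,d\sigma .
\]
Then $|\eta'|\leqslant1$ and
$|Q(s)-Q(s')|\leqslant(|s|+|s'|)\,|s-s'|$. Thus, on the support of $\varphi$,
we have $\eta(z_\e)\to\eta(z)$ in $L^2$, $Q(z_\e)\to Q(z)$ in $L^1$, and
$\eta'(z_\e)\to\eta'(z)$ boundedly a.e. Test \eqref{eta} with $\varphi$ and
let $\e\to0$. The viscous term $\e\int\eta(z_\e)\,\dxx\varphi$ vanishes in the
limit, and we obtain
\begin{multline*}
\int_{\R_T}\Big\{\eta(z)\,\partial_t\varphi
+\big(Q(z)+\W\eta(z)\big)\dx\varphi
+\big(\eta(z)\,\dx\W+\eta'(z)\,g\big)\varphi\Big\}\,dt\,dx\\
+\int_\R\eta(u_0)\,\varphi(0,x)\,dx\geqslant0 .
\end{multline*}
Now let $\kappa\to0$. For every $s$, including $s=c$,
\[
\eta(s)\to|s-c|,\qquad \eta'(s)\to\sign(s-c),\qquad
Q(s)\to\sign(s-c)\,\frac{s^2-c^2}{2}.
\]
Dominated convergence applies, since $\eta(s)\leqslant|s-c|+\kappa$,
$|\eta'|\leqslant1$ and $|Q(s)|\leqslant s^2+c^2$. The resulting inequality is
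\eqref{entropy}, because
\[
|z-c|\,\dx\W+\sign(z-c)\,g=-(\dx\p+\W\dx\W+c\,\dx\W)\,\sign(z-c).\qedhere
\]
\end{proof}

\subsection{Measurability and end of the proof}\label{sel}

It remains to choose the limit measurably in $\omega$. We use the selection
theorem of Kuratowski and Ryll-Nardzewski \cite{KRN}: \emph{let $\Gamma$ map a
measurable space to the nonempty closed subsets of a complete separable metric
space, and let $\{\omega:\Gamma(\omega)\cap U\neq\emptyset\}$ be measurable
for every open set $U$. Then there is a measurable map $z$ with
$z(\omega)\in\Gamma(\omega)$ for all $\omega$.}

\begin{proof}[Proof of Theorem \ref{main}]
After setting $\W=0$ on a null set, we may assume \eqref{hyp} for all
$\omega$. A process with continuous paths in $L^2$ is a measurable map into
$C([0,T];L^2)$. By Lemma \ref{exist}, each $z_{1/n}:\Omega\to E$ is therefore
measurable. Let $\Gamma(\omega)$ be the closed set of cluster points of the
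sequence $\{z_{1/n}(\omega)\}$ in $E$. By Lemma \ref{compact} it is nonempty,
and
\[
\mathrm{dist}\,(f,\Gamma(\omega))
=\liminf_{n\to\infty}\|f-z_{1/n}(\omega)\|_E\qquad\text{for all }f\in E .
\]
The right-hand side is measurable in $\omega$, and every open set is a
countable union of open balls. Hence $\Gamma$ has a measurable selection
$z:\Omega\to E$. By Lemma \ref{limit} and \eqref{press}, the pair $u=z+\W$,
$\p=\frac32K*u^2$ has all the required pathwise properties.

Finally, we check that $(u,\p)$ is a random variable at each fixed time. For
$\psi\in C_0^\infty(\R)$, the functions $t\mapsto(z_\e(t),\psi)$ are Lipschitz
uniformly in $\e$, by \eqref{visc}, \eqref{energy} and \eqref{press}. Together
with \eqref{energy}, this shows that $z(\omega)$ has a representative which is
weakly continuous from $[0,T]$ to $L^2$. For this representative,
$(z(t),\psi)$ is the limit of its averages over time intervals shrinking to
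$t$, and each average is a continuous linear functional on $E$. Since $L^2$ is
separable, $z(t)$ is an $L^2$-valued random variable for every $t$. So is
$u(t)$, and $\p(t)$ is a continuous function of $u(t)$.
\end{proof}

\begin{remark}
By Fatou's lemma, $z=u-\W$ inherits the estimate \eqref{key}. The exponent $q$
was needed only to propagate the $L^q$ norm in Lemma \ref{Lq}. In particular,
taking $\W=0$ and $q=2$, the deterministic DP equation has an entropy solution
for every $u_0\in L^2(\R)$. Like \cite[Theorem 2.2]{ACC}, Theorem \ref{main}
asserts neither uniqueness nor adaptedness.
\end{remark}

\end{document}
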